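# A short proof of the two-term spectral asymptotics for Sturm–Liouville operators with distribution potentials

Claude

*Autonomous unpublished manuscript*

*We give a new proof of the theorem of Savchuk and Shkalikov on the second terms in the asymptotics of the Dirichlet eigenvalues and eigenfunctions of $-y''+u'y$, where $u\in L_2$ is complex-valued. The quasi-derivative is allowed to depend on the spectral parameter. The second term is then the first Picard iterate, and the remainder estimates for all six classes of potentials follow from two inequalities. In one class the estimate improves by a logarithm.*

**Contents**

0. Introduction
1. Two estimates for solutions
2. Second terms and remainders for eigenvalues and eigenfunctions
3. The eigenvalue formula with quadratic terms

## §0. Introduction

The expression $-y''+q(x)y$ on $[0,\pi]$ can be given a meaning whenever $q=u'$ in the sense of distributions and $u\in L_2$. The corresponding operators were constructed by Savchuk and Shkalikov [1]. In [3], continuing [2], they proved that the Dirichlet eigenvalues satisfy

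$$\sqrt{\lambda_n}=n-\tfrac12b_{2n}+s_n,\qquad b_{2n}=\frac2\pi\int_0^\pi u(t)\sin 2nt\,dt. \tag{0.1}$$

They also gave a two-term formula for the eigenfunctions and estimated the remainders for six classes of functions $u$. This result, the summary theorem of [3, §3.5] together with its companion in [3, §3.6], is our subject. It is stated in full as Theorem 2.4. The results of [3] on general boundary conditions and on more singular potentials are not treated here.

The proof in [3] has two stages. First a nonlinear Prüfer equation is iterated, which gives a formula containing integrals quadratic in $u$. These integrals partly cancel, and the second stage estimates them class by class. It uses Stieltjes integration, an explicit Fourier expansion of a double integral, product estimates in Sobolev spaces, and theorems on conjugate functions.

Later work has mainly concerned the first stage and the Sobolev scale. Hryniv and Mykytyuk [4] used a factorization and an integral representation of the characteristic function; see also [5], and [6] for eigenfunctions. Gomilko and Rzepnicki [7], [8] replaced the Prüfer equation by linear integral equations for a Dirac system. Their expansions also contain explicit quadratic terms. Quadratic sums with resonant denominators, similar to the integral in our Lemma 1.3, are characteristic of the Fourier method of Kappeler and Möhr [9] and of Djakov and Mityagin [10].

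We split $u=f+g$, where $g$ is the average of $u$ over an interval of length about $|\lambda|^{-1/2}$, and use the quasi-derivative $y'-fy$. The resulting system has a small perturbation, and its first Picard iterate does not depend on the splitting. No quadratic term has to be computed, and no cancellation remains to be found.

The freedom to write $q=\sigma'+\tau$ in many ways is known; see Hryniv and Mykytyuk [11] and Lukić, Sukhtaiev and Wang [12]. Smoothing a coefficient on a scale that depends on the frequency goes back at least to Colombini, De Giorgi and Spagnolo [13], and is used for Schrödinger operators in [14]. Estimates of the type of Lemma 1.2(a) appear in [7], [8], and the change of order of integration behind them already occurs in [3]. Our contribution is to combine these devices so that the second stage becomes unnecessary.

The paper has three aims: 1) to bound the error of the first Picard iterate in two ways; 2) to deduce the theorem from these bounds; 3) to recover the formula with quadratic terms from [3, §3.2], which the main proof does not need. No lemma of the papers above is used.

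## §1. Two estimates for solutions

In this section we estimate the error of the first approximation to a solution, first by moduli of continuity and then by the Fourier transform of $u$.

**1.1. Notation.** Let $u\in L_2[0,\pi]$ be complex-valued, and put

$$y^{[1]}=y'-uy,\qquad l(y)=-(y^{[1]})'-uy^{[1]}-u^2y .$$

The operator $L$ acts by $l$ on the functions for which $y$ and $y^{[1]}$ are absolutely continuous, $l(y)\in L_2$, and $y(0)=y(\pi)=0$.

The equation $l(y)=\lambda y$ is a linear system for $(y,y^{[1]})$ with summable coefficients. It therefore has a unique solution $y(x,\lambda)$ with $y(0)=0$, $y^{[1]}(0)=1$, and this solution is entire in $\lambda$. The eigenvalues of $L$ are the zeros of $y(\pi,\lambda)$. The algebraic multiplicity is the order of the zero, since the functions $\partial_\lambda^jy/j!$ form the Jordan chain for as long as they vanish at $\pi$. We number the eigenvalues by increasing modulus, with multiplicity.

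Put

$$S(x,z)=z\,y(x,z^2),\qquad B(x,z)=\int_0^xu(t)\sin z(2t-x)\,dt,$$

$$\Delta_n(x)=\max_{|z-n|\le1/2}\Big(|B(x,z)|^2+|S(x,z)-\sin zx-B(x,z)|\Big).$$

Constants $C$, and those implied by $O(\cdot)$, may depend on $u$ and on the fixed exponents, but not on $n$, $x$, $z$, $\xi$. For matrices, $|\cdot|$ is the operator norm. We write

$$\widehat A(\xi)=\int_{\mathbb R} A(t)e^{-i\xi t}dt,\qquad \|A\|_*^2=\int_{\mathbb R}\frac{|\widehat A(\xi)|^2}{1+|\xi|}\,d\xi .$$

Thus $\|\cdot\|_*$ is the norm of $W_2^{-1/2}(\mathbb R)$. We use two standard facts about Sobolev spaces: $W_2^{1/2}(\mathbb R)$ is continuously embedded in $L_4(\mathbb R)$, and $\|\varphi A\|_*\le C\|\varphi\|_{C^1}\|A\|_*$ for $\varphi\in C_0^\infty(\mathbb R)$. Finally, $u_x$ denotes the function equal to $u$ on $[0,x]$ and to zero elsewhere on $\mathbb R$.

**1.2. Splitting the primitive.** Fix $x\in[0,\pi]$ and a function $v\in L_2(\mathbb R)$ equal to $u$ on $[0,x]$. Replacing $u$ by $v$ defines $y(t,z^2)$ for all $t\ge0$ and does not change it on $[0,x]$. For $0<h\le1$ put

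$$g(t)=\frac1h\int_{t-h}^tv(s)\,ds,\qquad f=v-g.$$

Then

$$f(t)=\frac1h\int_0^h\big(v(t)-v(t-\tau)\big)\,d\tau,\qquad hg'(t)=v(t)-v(t-h). \tag{1.1}$$

The function $y'-fy=y^{[1]}+gy$ is absolutely continuous, with derivative $-z^2y+g'y-fy'$. Hence $Y=(zy,\ y'-fy)^{\mathsf T}$ satisfies

$$Y'=(zJ+Q-z^{-1}f^2E)\,Y,\qquad Y(0)=\mathbf e=(0,1)^{\mathsf T}, \tag{1.2}$$

where

$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Q=\begin{pmatrix}f&0\\ g'/z&-f\end{pmatrix},\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

We have $e^{ztJ}=I\cos zt+J\sin zt$ and $|e^{ztJ}|=e^{|t\operatorname{Im}z|}$.

Suppose that $T=x$ or $g(T)=0$. The first component of $\int_0^Te^{z(x-t)J}Q(t)e^{ztJ}\mathbf e\,dt$ is

$$\int_0^T\Big(f(t)\sin z(2t-x)+\frac{g'(t)}z\sin z(x-t)\sin zt\Big)dt=\int_0^Tv(t)\sin z(2t-x)\,dt. \tag{1.3}$$

Here we integrated by parts, using $\partial_t[\sin z(x-t)\sin zt]=-z\sin z(2t-x)$; the boundary terms vanish. So this part of the first iterate does not depend on the splitting.

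**Lemma 1.1.** *Let $v\in L_2(\mathbb R)$ be any extension of $u$, and let*

$$\omega_p(h)=\sup_{0<\tau\le h}\|v-v(\cdot-\tau)\|_{L_p[0,\pi]}.$$

*If $0<h\le1$ and $1/2\le h|z|\le2$, then*

$$|B(x,z)|\le Ce^{x|\operatorname{Im}z|}\omega_1(h),$$

$$|S(x,z)-\sin zx-B(x,z)|\le Ce^{x|\operatorname{Im}z|}\big(\omega_1^2(h)+h\,\omega_2^2(h)\big).$$

*In particular,*

$$\Delta_n(x)\le C\big(\omega_1^2(1/n)+n^{-1}\omega_2^2(1/n)\big). \tag{1.4}$$

*Proof.* By (1.1), on $[0,\pi]$ we have $\|Q\|_{L_1}\le3\omega_1(h)$ and $\|z^{-1}f^2\|_{L_1}\le2h\omega_2^2(h)$. The sum $\varepsilon$ of these two bounds is at most $C$. Iterate the equation

$$Y(x)=e^{zxJ}\mathbf e+\int_0^xe^{z(x-t)J}(Q-z^{-1}f^2E)Y(t)\,dt .$$

The term of order $k$ is at most $e^{x|\operatorname{Im}z|}\varepsilon^k/k!$. In the first component, the term of order zero is $\sin zx$. The contribution of $Q$ to the term of order one is $B(x,z)$, by (1.3) with $T=x$; this gives the bound for $B$. Everything else is at most $Ce^{x|\operatorname{Im}z|}(h\omega_2^2(h)+\varepsilon^2)$. ∎

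**1.3. An estimate in terms of the Fourier transform.** Summability of the remainders requires a bound that takes oscillation into account.

**Lemma 1.2.** *Let $A$ be a matrix function vanishing outside $[0,T]$. Let $Z'=AZ$, $Z(0)=I$, and $F(t)=\int_0^tA(s)\,ds$.*

*(a) If $\|A\|_{L_1}\le K$, then*

$$\Big|Z(T)-I-F(T)-\int_0^TAF\,dt\Big|\le C_K\Big(|F(T)|^2+\int_0^T|A||F|^2dt\Big).$$

*(b) If $T=2\pi$ and $\|A\|_{L_2}\le K$, then*

$$|F(T)|^2+|Z(T)-I-F(T)|\le C_K\|A\|_*^2 .$$

*Proof.* (a) We have $Z(T)=I+\sum_{k\ge1}Z_k$, where $Z_k$ is the integral of $A(t_1)\cdots A(t_k)$ over $T>t_1>\dots>t_k>0$. Here $Z_1=F(T)$ and $Z_2=\int_0^T AF\,dt$. For $k\ge3$, integrate first in $t_1$ and $t_k$. The integrand becomes

$$\big(F(T)-F(t_2)\big)A(t_2)\cdots A(t_{k-1})F(t_{k-1}).$$

The product of the norms of the two outer factors is at most $|F(T)|^2+|F(t_2)|^2+|F(t_{k-1})|^2$. Therefore

$$|Z_k|\le\frac{K^{k-2}}{(k-2)!}|F(T)|^2+\frac{2K^{k-3}}{(k-3)!}\int_0^T|A||F|^2dt,$$

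and we sum over $k$.

(b) The function $G(t)=\int_{t-T}^tA(s)\,ds$ equals $F$ on $[0,T]$ and vanishes outside $[0,2T]$. It satisfies $\int G\,dt=TF(T)$ and $|\widehat G(\xi)|\le C|\widehat A(\xi)|/(1+|\xi|)$. Plancherel's theorem and the Sobolev embedding give

$$\Big|\int_0^TAF\,dt\Big|=\Big|\int_{\mathbb R} AG\,dt\Big|\le C\|A\|_*^2,\qquad \|G\|_{L_4}\le C\|A\|_* .$$

Since $|F(T)|\le C\|G\|_{L_4}$ and $\int|A||F|^2dt\le K\|G\|_{L_4}^2$, the claim follows from (a). ∎

**Lemma 1.3.** *For all $n\ge1$ and $x\in[0,\pi]$,*

$$\Delta_n(x)\le C\int_{\mathbb R}K_n(|\xi|)\,|\widehat{u_x}(\xi)|^2d\xi,\qquad K_n(\xi)=\frac{\xi}{n\,(1+|\xi-2n|)}. \tag{1.5}$$

*Proof.* Take $v=u_x$, $h=1/n$, $T=2\pi$ and $|z-n|\le1/2$. The functions $f$ and $g$ vanish outside $[0,x+h]\subset[0,T)$. Put $A=e^{-ztJ}Qe^{ztJ}$; then $\|A\|_{L_2}\le C$ by (1.1). Let $Z$ and $F$ be as in Lemma 1.2.

If the term $z^{-1}f^2E$ were absent from (1.2), the solution would be $e^{ztJ}Z(t)\mathbf e$. Comparing the two Picard series term by term gives

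$$Y(T)=e^{zTJ}Z(T)\mathbf e+O(\|f\|_{L_2}^2/n).$$

For $t\ge x$ the vector $(zy,y^{[1]})^{\mathsf T}$ solves the free system with matrix $zJ$, and at $t=T$ it equals $Y(T)$. Hence $S(x,z)$ is the first component of $e^{z(x-T)J}Y(T)$. By (1.3), $B(x,z)$ is the first component of $e^{zxJ}F(T)\mathbf e$. Lemma 1.2(b) now yields

$$|B(x,z)|^2+|S(x,z)-\sin zx-B(x,z)|\le C\big(\|A\|_*^2+\|f\|_{L_2}^2/n\big). \tag{1.6}$$

The entries of $A$ are fixed linear combinations of products of $f$ or $g'/z$ with $1$ or $e^{\pm2izt}$. In estimating $\|A\|_*$ we may replace $e^{\pm2izt}$ by $e^{\pm2int}$, since their ratio, smoothly cut off outside $[0,T]$, has bounded $C^1$ norm. By (1.1),

$$|\widehat f(\xi)|+|z^{-1}\widehat{g'}(\xi)|\le Cm\,|\widehat{u_x}(\xi)|,\qquad m=\min(1,|\xi|/n).$$

So the right side of (1.6) is at most

$$C\int_{\mathbb R}\Big(\frac{m^2}n+\frac{m^2}{1+|\xi|}+\frac{m^2}{1+||\xi|-2n|}\Big)|\widehat{u_x}(\xi)|^2d\xi .$$

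The third fraction is at most $K_n(|\xi|)$. Each of the first two is at most $m/n$, and $m/n\le4K_n(|\xi|)$ because $m(1+||\xi|-2n|)\le m(3n+|\xi|)\le4|\xi|$. ∎

## §2. Second terms and remainders for eigenvalues and eigenfunctions

We first bound the remainders by $\Delta_n$ and then apply (1.4) and (1.5).

**2.1. The asymptotic formulas.** Put

$$\kappa_n=\int_0^\pi u(t)\Big(1-\frac t\pi\Big)\cos2nt\,dt .$$

**Theorem 2.1.** *There is $n_0$ such that for $n\ge n_0$ the eigenvalue $\lambda_n$ is simple, satisfies (0.1), and has an eigenfunction*

$$\begin{aligned}y_n(x)={}&\sin nx\,\Big(1+\kappa_n-\int_0^xu(t)\cos2nt\,dt\Big)\\&+\cos nx\,\Big(\int_0^xu(t)\sin2nt\,dt-\frac x2b_{2n}\Big)+\psi_n(x).\end{aligned} \tag{2.1}$$

*The remainders satisfy*

$$|s_n|\le C\Delta_n(\pi),\qquad|\psi_n(x)|\le C\Big(\Delta_n(x)+\Delta_n(\pi)+\int_0^\pi\Delta_n(t)\,dt\Big). \tag{2.2}$$

*Proof.* Since $\omega_p(h)\to0$ as $h\to0$ for $p=1,2$, Lemma 1.1 with $h=1/|z|$ gives

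$$S(\pi,z)-\sin\pi z=o(e^{\pi|\operatorname{Im}z|}),\qquad |z|\to\infty .$$

At distance at least $1/4$ from the integers, $|\sin\pi z|\ge ce^{\pi|\operatorname{Im}z|}$ with $c>0$. By Rouché's theorem, for large $n$ the function $S(\pi,z)=zy(\pi,z^2)$ has $2n+1$ zeros in $|z|<n+1/2$ and one zero in $|z-n|<1/4$. Thus $L$ has exactly $n$ eigenvalues in $|\lambda|<(n+1/2)^2$, and the latter zero is $z_n=\sqrt{\lambda_n}$.

Write $z_n=n+\sigma$. The numbers $\Delta_n(x)$ are bounded by (1.4), so the equation $S(\pi,z_n)=0$ gives

$$|\sigma|\le C|\sin\pi z_n|\le C\Delta_n(\pi)^{1/2}.$$

Cauchy's estimate in the disc $|z-n|\le1/2$ gives $|B(x,z_n)-B(x,n)|\le C|\sigma|\Delta_n(x)^{1/2}$. Expanding $\sin z_nx$, we obtain

$$S(x,z_n)=\sin nx+\sigma x\cos nx+B(x,n)+O\big(\Delta_n(x)+\Delta_n(\pi)\big). \tag{2.3}$$

Put $x=\pi$. Since $B(\pi,n)=(-1)^n\frac\pi2b_{2n}$, we get $\sigma=-\frac12b_{2n}+O(\Delta_n(\pi))$. This is the assertion about $s_n$.

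Next, Fubini's theorem gives

$$\kappa_n=-\frac2\pi\int_0^\pi B(x,n)\sin nx\,dx-\frac{b_{2n}}{4n},$$

so $|\kappa_n|^2\le C\big(\Delta_n(\pi)+\int_0^\pi\Delta_n(t)\,dt\big)$, and $\kappa_n\to0$. Take $y_n=(1+\kappa_n)S(\cdot,z_n)$, insert the value of $\sigma$ in (2.3), and note that

$$B(x,n)=\cos nx\int_0^xu(t)\sin2nt\,dt-\sin nx\int_0^xu(t)\cos2nt\,dt .$$

This gives (2.1) and (2.2), because $|S(x,z_n)-\sin nx|^2\le C(\Delta_n(x)+\Delta_n(\pi))$. ∎

**2.2. Two summation lemmas.** Write $u=\sum_{k\ge0}a_k\cos kt$. As usual, $\{r_n\}\in l_p^\theta$ means that $\{n^\theta r_n\}\in l_p$.

**Lemma 2.2.** *Let $\xi>0$, $p>1$ and $0<\theta<1/2$. Then*

$$\|\{K_n(\xi)\}\|_{l_p}+\sum_n\frac{K_n(\xi)}{\ln^p(n+1)}\le C, \tag{2.4}$$

$$\|\{K_n(\xi)\}\|_{l_p^{2\theta}}+\sum_n\frac{n^{2\theta}K_n(\xi)}{\ln(n+1)}\le C\xi^{2\theta}, \tag{2.5}$$

$$\sum_nK_n(\xi)\le C\ln(2+\xi). \tag{2.6}$$

*Proof.* We have

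$$K_n(\xi)\le d_n:=\frac1n+\frac2{1+|\xi-2n|}\quad\text{for all }n,\qquad K_n(\xi)\le\frac\xi{n^2}\quad\text{for }n>\xi .$$

In each of the two sequences that make up $d_n$, the $j$-th largest term is at most $2/j$. By rearrangement, this proves (2.4) and shows that $\sum_{n\le\xi}d_n\le C\ln(2+\xi)$. Adding the terms with $n>\xi$ gives (2.6).

The two bounds on $K_n$ also imply $n^{2\theta}K_n(\xi)\le\xi^{2\theta}d_n$ for all $n$, which controls the first term of (2.5). The second term is at most

$$\frac{C\xi^{2\theta}}{\ln(2+\xi)}\sum_{n\le\xi}d_n+C\xi\sum_{n>\xi}n^{2\theta-2}\le C\xi^{2\theta}.\qquad∎$$

**Lemma 2.3.** *Let $w(\xi)=(1+|\xi|)^{2\theta}$ with $0\le\theta<1/2$, or let $w(\xi)=\ln(2+|\xi|)$. Then, uniformly in $x$,*

$$\int_{\mathbb R}w(\xi)|\widehat{u_x}(\xi)|^2d\xi\le C\sum_{k\ge0}w(k)|a_k|^2 .$$

*The same holds with the integral replaced by the sum over $\xi\in2\mathbb Z$.*

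*Proof.* Put $\theta=0$ in the logarithmic case, and fix $\beta\in(2\theta,1)$. For $k\le N$ and $|\xi|>2N$ we have $\big|\int_0^x e^{-i\xi t}\cos kt\,dt\big|\le4/|\xi|$. Apply this to the terms of the cosine series with $k\le N$, and apply Plancherel's theorem to the rest. With the Cauchy–Schwarz inequality we obtain

$$\begin{aligned}\int_{|\xi|>2N}|\widehat{u_x}|^2d\xi&\le\frac CN\Big(\sum_{k\le N}|a_k|\Big)^2+C\sum_{k>N}|a_k|^2\\&\le C\sum_{k\ge0}|a_k|^2\min\Big(1,\frac{k+1}N\Big)^\beta .\end{aligned}$$

Multiply by $N^{2\theta}$ and sum over $N=1,2,4,\dots$. For $\theta>0$ this produces the power weight on both sides, up to constants. For $\theta=0$ it produces the logarithmic weight. The region $|\xi|\le2$ and the case $w=1$ are covered by Plancherel's theorem. For the sum over $2\mathbb Z$, use Bessel's inequality in its place. ∎

**2.3. Summary theorem.** The classes of functions are those of [3].

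- $V$ consists of the functions of bounded variation on $[0,\pi]$.
- $\Lambda_\alpha$, $0<\alpha\le1$, consists of the functions that are Hölder continuous of order $\alpha$ on $[0,\pi]$.
- $\Lambda_\alpha^2$, $0<\alpha\le1$, consists of the functions whose periodic extension satisfies $\|u(\cdot+\tau)-u\|_{L_2[0,\pi]}=O(\tau^\alpha)$.
- $W_2^\theta$, $0<\theta<1/2$, is the Sobolev space, obtained by interpolation between $L_2$ and $W_2^1$. The cosines form an orthogonal basis in both spaces, so $u\in W_2^\theta$ means that $\sum(k+1)^{2\theta}|a_k|^2<\infty$.

**Theorem 2.4.** *Let $r_n$, $n\ge n_0$, be either the remainder $s_n$ in (0.1) or the remainder $\psi_n(x)$ in (2.1). Then:*

*i) $r_n=O(n^{-2})$ if $u\in V$;*

*ii) $r_n=O(n^{-2\alpha})$ if $u\in\Lambda_\alpha$;*

*iii) $r_n=O(n^{-2\alpha})$ if $u\in\Lambda_\alpha^2$;*

*iv) $\{r_n\}\in l_p$ and $\{r_n\ln^{-p}(n+1)\}\in l_1$ for every $p>1$, if $u\in L_2$;*

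*v) $\{r_n\}\in l_p^{2\theta}$ for every $p>1$ and $\{r_n\ln^{-1}(n+1)\}\in l_1^{2\theta}$, if $u\in W_2^\theta$, $0<\theta<1/2$;*

*vi) $\{r_n\}\in l_1$ if $\sum_{k\ge1}|a_k|^2\ln k<\infty$.*

*For $\psi_n(x)$, all constants and norms are bounded uniformly in $x\in[0,\pi]$.*

*Proof.* By (2.2) and Minkowski's inequality, it suffices to prove these statements for $r_n=\Delta_n(x)$, uniformly in $x$.

For i)–iii) use (1.4). Extend $u$ to $[-1,0)$ by the constant $u(0)$ in cases i) and ii), and periodically in case iii). In case i), $\omega_1(h)\le h\operatorname{Var}u$ and $\omega_2^2(h)\le2\|u\|_{L_\infty}\omega_1(h)$. In cases ii) and iii), $\omega_1(h)\le\sqrt\pi\,\omega_2(h)=O(h^\alpha)$.

For iv)–vi), let $\|\cdot\|$ be the sequence norm in question. By (1.5) and Minkowski's inequality,

$$\|\{\Delta_n(x)\}\|\le C\int_{\mathbb R}\|\{K_n(|\xi|)\}\|\,|\widehat{u_x}(\xi)|^2d\xi .$$

Apply (2.4), (2.5) or (2.6), respectively, and then Lemma 2.3. ∎

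**Remark 2.5.** In [3], the estimate in iii) is $O(n^{-2\alpha}\ln n)$, and the estimates for $\psi_n$ in iv) and v) have smaller weights than ours. In the arXiv version of [3], the integral $\int_0^xu(t)\sin2nt\,dt$ in (2.1) is printed with $u^2$ in place of $u$. The example $u=\mathrm{const}$, for which $y_n=\sin nx$, shows that this is a misprint.

## §3. The eigenvalue formula with quadratic terms

Theorem 2.4 is now proved. Here we show that Lemma 1.2(a) also gives the intermediate formula from which [3] derives it.

**3.1. Notation.** For $|z-n|\le1/2$ put

$$P(x,z)=\int_0^xu(t)\cos2zt\,dt,\qquad R(x,z)=\int_0^xu(t)\sin2zt\,dt,$$

$$\upsilon(z)=R(\pi,z)+\frac1z\int_0^\pi u^2(t)\sin^2zt\,dt+2\int_0^\pi u(t)\cos2zt\,R(t,z)\,dt,$$

$$\gamma^2(z)=n^{-2}+\int_{[0,\pi]}\big(|P(x,z)|^2+|R(x,z)|^2\big)\,d\nu(x).$$

The measure $\nu$ is $(1+|u|^2)\,dx$ plus a unit mass at $\pi$.

**3.2. The refined asymptotics.**

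**Theorem 3.1.** *For $n\ge n_0$,*

$$\sqrt{\lambda_n}=n-\frac{\upsilon(n)}\pi+\rho_n,\qquad|\rho_n|\le C\gamma^2\big(\sqrt{\lambda_n}\big).$$

*If $u\in W_2^\theta$ with $0\le\theta<1/2$, where $W_2^0=L_2$, then $\{\rho_n\}\in l_1^{2\theta}$.*

*Proof.* For $z,\zeta$ in the disc $|z-n|\le 1/2$, write $e^{\pm2i\zeta t}=e^{\pm2izt}e^{\pm2i(\zeta-z)t}$ and integrate by parts in $P\pm iR$. This gives

$$(|P|+|R|)(x,\zeta)\le C(|P|+|R|)(x,z)+C\int_0^\pi(|P|+|R|)(t,z)\,dt .$$

So all values of $\gamma$ in the disc are comparable, and we write $\gamma$ for any of them. These numbers are bounded in $n$, and $|\upsilon(z)|\le C\gamma$ throughout the disc.

Use (1.2) without splitting, that is, with $f=u$ and $g=0$. Then $Y=e^{ztJ}Z\mathbf e$, where $Z'=AZ$, $Z(0)=I$, and $A=e^{-ztJ}(Q-z^{-1}u^2E)e^{ztJ}$. We have

$$A_{11}=-A_{22}=u\cos2zt+z^{-1}u^2\sin zt\cos zt,\qquad A_{12}=u\sin2zt+z^{-1}u^2\sin^2zt,$$

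and also $|A|\le C(1+|u|^2)$ and $|F|\le C(|P|+|R|+1/n)$. Lemma 1.2(a) with $T=\pi$ gives $Z(\pi)=I+O(\gamma)$ and

$$\begin{aligned}Z_{12}(\pi)&=F_{12}(\pi)+\int_0^\pi(A_{11}F_{12}-A_{12}F_{11})\,dt+O(\gamma^2)\\&=F_{12}(\pi)+2\int_0^\pi A_{11}F_{12}\,dt+O(\gamma^2).\end{aligned}$$

The last integral differs from $\int_0^\pi u\cos2zt\,R(t,z)\,dt$ by

$$\frac1z\int_0^\pi u^2\Big(F_{12}(t)\sin zt\cos zt+\big(P(\pi,z)-P(t,z)\big)\sin^2zt\Big)dt=O(\gamma/n)=O(\gamma^2).$$

Hence $Z_{12}(\pi)=\upsilon(z)+O(\gamma^2)$.

At $z=z_n=n+\sigma$, the eigenvalue equation reads

$$Z_{12}(\pi)\cos\pi\sigma+Z_{22}(\pi)\sin\pi\sigma=0 .$$

It gives first $\sigma=O(\gamma)$, and then $\pi\sigma=-\upsilon(z_n)+O(\gamma^2)$. By Cauchy's estimate, $\upsilon(z_n)-\upsilon(n)=O(|\sigma|\gamma)=O(\gamma^2)$. This proves the bound on $\rho_n$.

Finally, $(P\pm iR)(x,n)=\widehat{u_x}(\mp2n)$. Integrating the discrete form of Lemma 2.3 with respect to $\nu$ shows that $\sum n^{2\theta}\gamma^2(n)<\infty$. ∎

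**Remark 3.2.** The number $-\upsilon(n)/\pi$ is the number $\mu_n$ of [3, §3.1]. The majorant $\Upsilon(z^2)$ used there is at least $\sup_x(|P|+|R|)+\|u\|_{L_2}^2/|z|$. Therefore $\gamma\le C\Upsilon$ for $u\ne0$, and Theorem 3.1 contains the theorem of [3, §3.2].
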